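# Planted stars of every size: the optimal detection error in G(n,m)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narang, Perkins and Wee found the total variation distance between $G(n,m)$ and $G(n,m)$ with a planted $k$-star, up to $o(1)$, for $(\log n)^2\ll k\ll\sqrt n$. We determine it up to $O(n^{-1/12})$, uniformly over all $k\ge2$ and all $m$. The resulting profile is Gaussian, Poisson, or of an intermediate lattice type. In the Gaussian window we find the first correction term, and the exact leading loss of the maximum-degree test. We also prove that this test is asymptotically optimal for all $m$ if and only if $kn^{-1/k}\to\infty$ and $n-k\gg n/\log n$.

## 1. Introduction

Let $N=\binom n2$, $2\le k\le n-1$ and $k\le m\le N$. Under $P_0$, the graph is uniform among graphs on $[n]$ with $m$ edges. Under $P_1$, we choose a uniform hub, $k$ uniform edges at the hub, and $m-k$ further uniform edges. (For $k=1$ the two laws coincide.) Let $\Delta$ be the maximum degree, and put
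$$\mathrm{TV}=d_{TV}(P_0,P_1),\qquad \mathrm{TV}_\Delta=\max_t\,[P_1(\Delta\ge t)-P_0(\Delta\ge t)].$$
Thus $1-\mathrm{TV}$ is the least total error of any test, and $1-\mathrm{TV}_\Delta$ is the least total error of a maximum-degree test. Write $L=\log n$, and let $\Phi,\varphi$ be the standard normal distribution function and density.

### Previous results

To my knowledge, the best result is that of Narang, Perkins and Wee [1, Theorems 1.1 and 1.3]. Suppose that $L^2\ll k\ll\sqrt n$, that $\gamma$ is fixed, and that
$$m=\frac{k^2n}{4L}\Big(1+\frac{\gamma}{\sqrt L}\Big).\tag{1}$$
Then $\mathrm{TV}=1-\Phi(\gamma/\sqrt2)+o(1)$, and a maximum-degree test attains this limit.

In $G(n,c/n)$ with $c$ fixed, Massoulié, Stephan and Towsley [2] located the detection threshold at $k\sim L/\log L$. Elimelech and Huleihel [3] gave threshold bounds for general planted subgraphs of $G(n,p)$. Neither gives the error at criticality.

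### Notation

Set
$$p=m/N,\quad q=1-p,\quad r=n-1-k,\quad \mu=(n-1)p,\quad \nu=rp,\quad v=rpq.$$
A degree under $P_0$ is distributed as $D\sim\mathrm{Hyp}(N,n-1,m)$. The hub degree under $P_1$ is $D^*=k+H$, where $H\sim\mathrm{Hyp}(N-k,r,m-k)$. With $(x)_k$ the falling factorial, define
$$M=n\binom{n-1}{k}\frac{(m)_k}{(N)_k},\qquad w_j=\frac1M\binom jk,\qquad \lambda_j=nP(D=j),\qquad W=w_{D^*}.$$
If $d_1,\dots,d_n$ are the degrees, direct counting gives
$$\Lambda:=\frac{dP_1}{dP_0}=\sum_{i=1}^n w_{d_i},\qquad \lambda_jw_j=P(D^*=j).\tag{2}$$
Let $\xi_j\sim\mathrm{Poisson}(\lambda_j)$ be independent, and let $Z=\sum_jw_j\xi_j$.

When $v>0$, also define
$$h=\log\Big(1+\frac k\nu\Big),\quad s=h\sqrt v,\quad I=(k+\nu)h-(n-1)\log\Big(1+\frac kr\Big),\quad z=\frac{I-L}{s}.$$

### New results

**Theorem 1 (all parameters).** Uniformly in $k$ and $m$,
$$\mathrm{TV}=E(1-Z)_++O(n^{-1/12}),\qquad \mathrm{TV}_\Delta=\max_t P(D^*\ge t)\,e^{-\sum_{j\ge t}\lambda_j}+O(n^{-1/12}).$$
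Moreover, for $n\ge5$ and $\beta=\sum_j\min\{\lambda_j,P(D^*=j)\}$,
$$\beta\Big(1-\frac\beta2-\frac2{n-1}\Big)\le1-\mathrm{TV}\le1-\mathrm{TV}_\Delta\le\beta.\tag{3}$$

In particular, whenever the optimal error tends to zero, (3) determines it up to a factor $1+o(1)$.

The next theorem evaluates the formula for $\mathrm{TV}$. Along subsequences, its three cases cover every sequence of parameters.

**Theorem 2 (the three profiles).**

(a) *Gaussian.* Uniformly over all $k,m$ with $v>0$, both $\mathrm{TV}$ and $\mathrm{TV}_\Delta$ equal
$$\Phi(z)+O(v^{-1/2}+L^{-1/2}).$$

(b) *Poisson.* Put $\lambda=M$ if $p\le\frac12$, and $\lambda=n(m)_k/(N)_k$ otherwise. Uniformly in $k$ and $m$,
$$\mathrm{TV}=e^{-\lambda}\frac{\lambda^{\lfloor\lambda\rfloor}}{\lfloor\lambda\rfloor!}+O(v+n^{-1/12}).$$

(c) *Lattice.* Suppose $v\asymp1$, and let $t\ge k$ be least with $w_tw_{t+1}\ge1$. Then
$$\mathrm{TV}=E\big(P(D^*\ge t)-w_t\xi_t\big)_++o(1).$$

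For fixed $k$, the limit in (b) also follows from the classical Poisson law for small subgraph counts [4].

**Theorem 3 (finer terms).** If $v\to\infty$ and $z$ is bounded, then $s\to\infty$ and
$$\mathrm{TV}=\Phi(z)-\frac{\varphi(z)}s\big(1+\log\Phi(z)\big)+O(s^{-2}+v^{-1/2}),$$
$$\mathrm{TV}-\mathrm{TV}_\Delta=(1+o(1))\frac{\varphi(z)^2}{2s^2\Phi(z)}+O(v^{-1/2}).$$

For a sequence $k=k(n)$, consider the condition
$$kn^{-1/k}\to\infty\qquad\text{and}\qquad (n-k)L/n\to\infty.\tag{G}$$
It holds whenever $(1+\varepsilon)L/\log L\le k\le(1-\varepsilon)n$.

**Theorem 4 (the window, and optimality of the maximum degree).**

(a) Assume (G). Let $p_c$ be the unique real $p\in(0,1)$ with $I=L$, and use the subscript $c$ for values at $p_c$. For fixed $x$, if
$$\log\frac pq=\log\frac{p_c}{q_c}+(x+o(1))\,\omega,\qquad \omega=\frac{h_c}{\sqrt{v_c}\,(e^{h_c}-1-h_c)},$$
then $\mathrm{TV}\to\Phi(-x)$.

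(b) We have $\max_m(\mathrm{TV}-\mathrm{TV}_\Delta)\to0$ if and only if (G) holds.

In the coordinates of [1], these results read as follows.

**Corollary 5.** Fix $\gamma$. Put $\Phi_\gamma=\Phi(-\gamma/\sqrt2)$ and $\varphi_\gamma=\varphi(\gamma/\sqrt2)$.

(a) Let $m$ be given by (1), rounded to an integer. For any $k\ge2$ for which $m\le N$,
$$\mathrm{TV}=\Phi\Big(-\frac{\gamma+\sigma_n}{\sqrt2}\Big)+o(1),\qquad \sigma_n=\frac{2L^{3/2}}{3k}+\frac{k^2}{2n\sqrt L}.$$
So the formula of [1] holds exactly when $L^{3/2}\ll k\ll\sqrt n\,L^{1/4}$.

(b) For the same $m$, throughout the range $L^2\ll k\ll\sqrt n$ of [1],
$$\mathrm{TV}=\Phi_\gamma+\frac{\varphi_\gamma}{\sqrt{2L}}\Big(\frac{\gamma^2}2-1-\log\Phi_\gamma+o(1)\Big),\qquad \mathrm{TV}-\mathrm{TV}_\Delta\sim\frac{\varphi_\gamma^2}{4\Phi_\gamma L}.$$

(c) If $L^{3/2}\ll k\ll n/\sqrt L$ and $\dfrac pq=\dfrac{k^2}{2nL}\Big(1+\dfrac{\gamma+o(1)}{\sqrt L}\Big)$, then $\mathrm{TV}\to\Phi_\gamma$.

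### Methods and credit

The view of $\Lambda$ as a random energy model comes from [1]; see [5] for the Gaussian model. We turn this analogy into a quantitative reduction, using two tools. One is a covariance bound from polynomial eigenfunctions, a device familiar from Gibbs samplers [6]. The other is Barbour's generator form of Stein's method [7]. Stein's method has been applied to large degrees in graphs with independent edges, for example in [8]. Poissonization of a likelihood ratio also appears in work on soft covering [9].

We use the fact that a hypergeometric variable is distributed as a sum of independent Bernoulli variables [10]. Hence the Bernstein and Berry–Esseen inequalities apply to it.

No result of [1] is used. Its Proposition 1.5(ii) asserts that $\Lambda\to\frac12$ under $P_0$ throughout the window. That would force $\mathrm{TV}\to\frac12$, so it can hold only for $\gamma=0$. Corollary 5 confirms the main theorem of [1] independently.

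Below, $n$ is large and $c,C$ denote positive constants. The exponent $1/12$ is not optimized.

## 2. Proof of Theorem 1

In this section graphs have law $P_0$. Since $P_1\ll P_0$, we have $\mathrm{TV}=E(1-\Lambda)_+$. Put $N_0=\binom{n-1}2$.

### 2.1 Covariances

**Lemma 6.** For $n\ge5$, every $m$ and every function $F$,
$$\mathrm{Cov}(F(d_1),F(d_2))\le\frac{4\,\mathrm{Var}F(D)}{(n-1)^2},\qquad\text{and hence}\qquad \mathrm{Var}\sum_iF(d_i)\le2n\,\mathrm{Var}F(D).$$

*Proof.* By exchangeability, $KF(x)=E[F(d_2)\mid d_1=x]$ is self-adjoint on $L^2$ of the law of $D$. Given $d_1=x$, we have $d_2=B+Y$ with independent
$$B\sim\mathrm{Bernoulli}\Big(\frac x{n-1}\Big),\qquad Y\sim\mathrm{Hyp}(N_0,n-2,m-x).$$
Let $c_j=(n-2)_j/(N_0)_j$, so that $0\le c_j\le(2/(n-1))^j$. Since $(B+Y)_j=(Y)_j+jB(Y)_{j-1}$, for $1\le j\le n-1$ we have
$$E[(d_2)_j\mid d_1=x]=c_j(m-x)_j+\frac{jx}{n-1}c_{j-1}(m-x)_{j-1}.$$
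Thus $K$ is triangular in a polynomial basis. Its eigenvalues on the functions orthogonal to constants are among
$$\zeta_j=(-1)^j\Big(c_j-\frac{jc_{j-1}}{n-1}\Big),\qquad 1\le j\le n-1.$$
Here $\zeta_1=-1/(n-1)<0$. For $j\ge2$,
$$|\zeta_j|\le\frac j{n-1}\Big(\frac2{n-1}\Big)^{j-1}\le\frac4{(n-1)^2}.\qquad\square$$

*Proof of (3).* Put $u_i=\min(w_{d_i},1)$, so $nEu_1=\beta$. We have
$$\min(\Lambda,1)\ge1-\prod_i(1-u_i)\ge\sum_iu_i-\sum_{i<j}u_iu_j.$$
Take expectations, and use Lemma 6 with $\mathrm{Var}\,u_1\le\beta/n$. This gives the first inequality. The test that rejects when $w_\Delta\ge1$ has total error at most
$$\sum_{w_j\ge1}\lambda_j+\sum_{w_j<1}P(D^*=j)=\beta.\qquad\square$$

### 2.2 Poisson approximation of the large degrees

Suppose first that $m\le n^{9/20}$. Then
$$\sum_{j\ge k}\lambda_j\le nE\binom D2\le 2m^2/n\le2n^{-1/10}.$$
Taking $t=k$ shows that $\mathrm{TV}$, $\mathrm{TV}_\Delta$ and both formulas in Theorem 1 are $1-O(n^{-1/10})$. So assume $m>n^{9/20}$.

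Put $\delta=n^{-1/6}$, and let $\tau\ge k$ be least with $w_\tau>\delta$. By (2),
$$\bar\lambda:=\sum_{j\ge\tau}\lambda_j\le1/\delta.$$
Let $R=10(\sqrt{\mu L}+L)$. Bernstein's inequality gives $P(|D-\mu|>R)\le2n^{-5}$. Since $\mu=2m/n$, we have uniformly
$$\mu+R=o(m),\qquad \kappa:=\frac{R(\mu+R)}m\le CL^2n^{-9/20}.$$

Order the $n-1$ pairs containing vertex 1 uniformly at random. Independently, order the other $N_0$ pairs uniformly at random. For $j$ with $\lambda_j>0$, let $G_j$ consist of the first $j$ pairs of the first list and the first $m-j$ pairs of the second. Its law is $P_0(\cdot\mid d_1=j)$. Taking $D$ independent of the orderings, $G=G_D$ has law $P_0$.

Let $X_j$ count the vertices of degree $j$ in $G$, and let $\Xi=(X_j)_{j\ge\tau}$. Let $\Xi^{(j)}$ be the corresponding vector for $G_j$, with vertex 1 not counted. By symmetry, for $j\ge\tau$ and any $F$,
$$E[X_jF(\Xi)]=\lambda_jEF(\Xi^{(j)}+e_j),\tag{4}$$
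where $e_j$ is the $j$th unit vector.

**Lemma 7.** If $\lambda_j>0$ and $\tau\le j\le\mu+R$, then
$$P(\Xi^{(j)}\ne\Xi)\le\eta:=CL^2n^{-9/20}/\delta.$$

*Proof.* The event $\mathcal E=\{\mu-R\le D<\tau\}$ fails with probability at most $2n^{-5}+\bar\lambda/n$. On $\mathcal E$, the graph $G_j$ arises from $G$ by adding $j-D\le2R$ edges at vertex 1 and deleting as many edges elsewhere. The two vectors can then differ only if some vertex other than 1 changes degree, and the larger of its two degrees is at least $\tau$.

*The degree decreases.* Given $G$, the deleted edges form a uniform subset of the $m-D\ge m/2$ edges avoiding vertex 1. A vertex of degree at most $\mu+R$ therefore loses an edge with probability at most $4\kappa$. This case has probability at most $4\kappa\bar\lambda+2n^{-4}$.

*The degree increases.* Let $Y$ count the neighbours of vertex 2 in $G$ other than vertex 1. For this case to occur at vertex 2, the edge $12$ must be added and $Y\ge\tau-1$. Given $D$, these events are independent, and the first has probability $(j-D)/(n-1)$. Summing over vertices, this case has probability at most
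$$2R\,P(\mathcal E,\ Y\ge\tau-1).$$
This is $O(\kappa\bar\lambda)$, as required, provided that
$$P(\mathcal E,\ Y\ge\tau-1)\le C(1+R/\mu)\,\bar\lambda/n.\tag{5}$$

If $p>\frac12$, then $D\ge(n-1)/3$ on $\mathcal E$. Given such a $D$, the edge $12$ lies in $G$ with probability at least $\frac13$, independently of $Y$. So the left side of (5) is at most $3P(d_2\ge\tau)=3\bar\lambda/n$.

If $p\le\frac12$, then $\tau\le\mu+R\le2n/3$, and
$$\frac{P(D=\tau-1)}{P(D=\tau)}=\frac{\tau(N_0-m+\tau)}{(n-\tau)(m-\tau+1)}\le\frac{6\tau}\mu\le6\Big(1+\frac R\mu\Big).$$
The left side of (5) is at most $P(D\ge\tau-1)$, so (5) follows. $\square$

We now apply the generator method. Write $\xi=(\xi_j)_{j\ge\tau}$, and fix a set $\mathcal B$ of count vectors. Consider the process $(x_t)$ in which particles of type $j$ arrive at rate $\lambda_j$ and each particle dies at rate 1. Its stationary law is that of $\xi$. Define
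$$U(x)=-\int_0^\infty\big(P_x(x_t\in\mathcal B)-P(\xi\in\mathcal B)\big)\,dt,\qquad \nabla_jU(x)=U(x+e_j)-U(x).$$
Then
$$\sum_j\big[\lambda_j\nabla_jU(x)-x_j\nabla_jU(x-e_j)\big]=1_{\mathcal B}(x)-P(\xi\in\mathcal B).$$
An extra particle survives to time $t$ with probability $e^{-t}$, so $|\nabla_jU|\le1$. Substitute $x=\Xi$, take expectations, and use (4) and Lemma 7:
$$d_{TV}(\Xi,\xi)\le2\sum_{j\ge\tau}\lambda_jP(\Xi^{(j)}\ne\Xi)\le2\bar\lambda\eta+4n^{-4}=O(L^2n^{-7/60})=O(n^{-1/12}).\tag{6}$$

### 2.3 Completion of the proof

Let $S=\sum_{j<\tau}w_jX_j$. By (2) and Lemma 6,
$$ES=P(D^*<\tau),\qquad \mathrm{Var}\,S\le2\sum_{j<\tau}\lambda_jw_j^2\le2\delta.$$
The sum $\sum_{j<\tau}w_j\xi_j$ has the same mean and variance at most $\delta$. Replace these two sums by their mean in $E(1-\Lambda)_+$ and $E(1-Z)_+$. This costs $O(\sqrt\delta)=O(n^{-1/12})$. What remains are expectations of the same $[0,1]$-valued function of $\Xi$ and of $\xi$. So (6) proves the formula for $\mathrm{TV}$.

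For $\mathrm{TV}_\Delta$, we must compare the maxima of
$$\alpha(t)=E[1-\Lambda;\ \Delta<t]$$
and
$$\tilde\alpha(t)=E[1-Z;\ \xi_j=0\text{ for all }j\ge t]=P(D^*\ge t)\,e^{-\sum_{j\ge t}\lambda_j}.$$
Let $t_1=\max(\tau,\lfloor\mu+R\rfloor+1)$. For $t<\tau$,
$$\alpha(t)\le E[(1-S)_+;\ \Delta<\tau]\le\alpha(\tau)+E(S-1)_+\le\alpha(\tau)+\sqrt{2\delta}.$$
For $t>t_1$,
$$\alpha(t)\le\alpha(t_1)+P(\Delta\ge t_1)\le\alpha(t_1)+2n^{-4}.$$
The same bounds hold for $\tilde\alpha$. It therefore suffices to treat $\tau\le t\le t_1$.

For such $t$ we have $E[S;\Delta<t]=P(D^*<\tau)P(\Delta<t)+O(\sqrt\delta)$. For $\tau\le j<t$, equation (4) and Lemma 7 give
$$E[w_jX_j;\ \Delta<t]=P(D^*=j)\big(P(\Delta<t)+O(\eta)\big).$$
Hence $\alpha(t)=P(D^*\ge t)P(\Delta<t)+O(\sqrt\delta+\eta)$. By (6), this is $\tilde\alpha(t)+O(n^{-1/12})$. $\square$

## 3. The Poisson functional

Let $\rho$ be a probability law on $(0,\infty)$ for which $\Pi(dw)=\rho(dw)/w$ is finite. Let $Z_\rho$ be the sum of the points of a Poisson process of intensity $\Pi$. Let $S_u$ be the sum of the points that are at most $u$. Define
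$$\theta(u)=\rho(u,\infty),\qquad \ell(u)=\Pi(u,\infty),$$
$$T(\rho)=E(1-Z_\rho)_+,\qquad A(\rho)=\sup_{u>0}\theta(u)e^{-\ell(u)}.$$
If $\rho_W$ is the law of $W$, then Theorem 1 says
$$\mathrm{TV}=T(\rho_W)+O(n^{-1/12}),\qquad \mathrm{TV}_\Delta=A(\rho_W)+O(n^{-1/12}).\tag{7}$$

We have $ES_u=1-\theta(u)$ and $\mathrm{Var}\,S_u=\int_{(0,u]}w\,\rho(dw)\le u$. Also $\theta(u)e^{-\ell(u)}=E[1-Z_\rho;\text{ no point exceeds }u]$. Consequently, for every $u>0$,
$$\theta(u)-\ell(u)\le A(\rho)\le T(\rho)\le\theta(u)+\sqrt u,\qquad \ell(u)\le1/u.\tag{8}$$

**Lemma 8 (stability).** Let $\rho,\tilde\rho$ be two such laws, with $\sup_u|\theta(u)-\tilde\theta(u)|=d$. Then
$$|T(\rho)-T(\tilde\rho)|\le d,\qquad |\ell(u)-\tilde\ell(u)|\le2d/u.$$
If $\theta(u_0),\tilde\theta(u_0)\ge u_0>0$, then $|A(\rho)-A(\tilde\rho)|\le(1+2/u_0)d$.

*Proof.* Put $F(x)=(1-x)_+$ and $\rho_t=(1-t)\rho+t\tilde\rho$. Differentiating the compound Poisson series term by term gives
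$$\frac d{dt}T(\rho_t)=\int\phi_t\,d(\tilde\rho-\rho),\qquad \phi_t(w)=\frac{E[F(Z_{\rho_t}+w)-F(Z_{\rho_t})]}w.$$
The function $\phi_t$ is continuous and takes values in $[-1,0]$. It is nondecreasing because $F$ is convex. Integration by parts therefore bounds the derivative by $d$ in absolute value.

The second claim follows from $\ell(u)=\theta(u)/u-\int_u^\infty\theta(w)w^{-2}dw$.

Finally, for $u<u_0$,
$$\frac{\theta(u)}{\theta(u_0)}\le\exp\frac{\theta(u)-\theta(u_0)}{u_0}\le e^{\ell(u)-\ell(u_0)}.$$
So both suprema may be restricted to $u\ge u_0$, and the last claim follows. $\square$

Let $\rho_{z,s}$ be the law of $e^{s(z+\mathcal N)}$, where $\mathcal N$ is standard normal.

**Lemma 9.** Write $T=T(\rho_{z,s})$ and $A=A(\rho_{z,s})$.

(i) For all $z\in\mathbb R$ and $s>0$, we have $\Phi(z)-1/s\le A\le T\le\Phi(z)+C/s$.

(ii) If $z$ is bounded and $s\to\infty$, then
$$A=\Phi(z)-\frac{\varphi(z)}s(1+\log\Phi(z))+O(s^{-2}),\qquad T-A\sim\frac{\varphi(z)^2}{2s^2\Phi(z)}.$$

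*Proof.* Here
$$\theta(w)=\Phi\Big(z-\frac{\log w}s\Big),\qquad \Pi(dw)=\varphi\Big(z-\frac{\log w}s\Big)\frac{dw}{sw^2}\le\frac{dw}{sw^2}.$$
Let $u\in(0,1)$ be the unique solution of $\theta(u)=u$. The derivative of $\theta(w)e^{-\ell(w)}$ has the sign of $\theta(w)-w$, so $A=ue^{-\ell(u)}$. The variable $X=S_u-(1-u)$ has mean zero and variance at most $u/s$.

(i) The lower bound is (8) at the point 1. For the upper bound, $(x-u)_+\le x^2/(4u)$ gives
$$T\le E(u-X)_+=u+E(X-u)_+\le u+\frac1{4s}.$$
With $y=z-s^{-1}\log u\ge z$, we have $u=\Phi(y)$. Hence
$$u-\Phi(z)\le\frac1s\log\frac1{\Phi(y)}\cdot\sup_{x\le y}\varphi(x)\le\frac Cs.$$

(ii) Now $u\ge\Phi(z)$ is bounded below. Taylor expansion gives
$$u=\Phi(z)-\frac{\varphi(z)\log\Phi(z)}s+O(s^{-2}),\qquad \ell(u)=\frac{\varphi(z)}{su}+O(s^{-2}).$$
This proves the formula for $A$.

Splitting according to whether some point exceeds $u$, we get
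$$T-A=e^{-\ell(u)}E(X-u)_++\mathcal R,\qquad 0\le\mathcal R\le\int_u^\infty E(u-X-w)_+\,\Pi(dw)\le\frac{EX_-^2}{2su^2}.$$
By passing to subsequences, assume that $z$ converges. Fix $0<a<\inf\Phi(z)/6$. Let $J$ be the number of points in $(a,u]$, and put
$$Y_0=S_a-ES_a,\qquad Y=Y_0-\rho_{z,s}(a,u].$$
Then $X$ is $Y$ plus the sum of these $J$ points, which are independent of $Y$. We have
$$EY_0^2\le a/s,\qquad \rho_{z,s}(a,u]\le EJ=O_a(1/s).$$
Since $X\ge Y$, it follows that $\mathcal R\le Ca/s^2+O_a(s^{-3})$.

With $b=(\log s)/a$,
$$\log Ee^{bY_0}=\int_0^a(e^{bw}-1-bw)\,\Pi(dw)\le\frac{e^{ba}}{a^2}\cdot\frac as=\frac1a.$$
Therefore $E(Y-u/2)_+\le b^{-1}e^{1/a-bu/2}=O_a(s^{-3})$. We now split $E(X-u)_+$ according to $J$.

- The case $J=0$ contributes $O_a(s^{-3})$.
- The case $J\ge3$ contributes at most $E[|Y|+J;\ J\ge3]=O_a(s^{-3})$.
- The case $J=1$ contributes at most $\int_a^uE(Y+w-u)_+\,\Pi(dw)$. The range $w\le u/2$ gives $O_a(s^{-3})$. The range $w>u/2$ gives at most $2EY_+^2/(su^2)\le Ca/s^2$.
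- For $J=2$, use that $Y\to0$ in $L^1$, and that the density of $s\Pi$ is $\varphi(z)w^{-2}+o(1)$ uniformly on $[a,1]$. The contribution is
$$\frac{\varphi(z)^2}{2s^2}\iint_{[a,u]^2}\frac{(x+y-u)_+}{x^2y^2}\,dx\,dy+o(s^{-2}).$$

Multiply by $s^2$, let $s\to\infty$, and then let $a\to0$. The claim follows from $u=\Phi(z)+o(1)$ and
$$\iint_{[0,u]^2}\frac{(x+y-u)_+}{x^2y^2}\,dx\,dy=\frac1u\int_0^1\frac{-\log(1-x)-x}{x^2}\,dx=\frac1u\sum_{j\ge2}\frac1{j(j-1)}=\frac1u.\qquad\square$$

## 4. Proofs of Theorems 2 and 3

### 4.1 The hub's weight

Assume $v>0$. For $0\le x\le k$, put
$$f(x)=\log\frac{\nu+x}{\nu+px}=\log\Big(1+\frac{qx}{\nu+px}\Big).$$
Integration gives $I=\int_0^kf$. The function $f$ is increasing and concave, with $f(0)=0$ and $f(k)=\log(1+qk/\mu)\le h$. Also
$$\frac{qx}{\nu+x}\le f(x)\le\frac{qx}\nu.$$
Integrating these bounds, and then using concavity and monotonicity, we obtain
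$$\frac{s^2}2\le v(e^h-1-h)=q(k-\nu h)\le I\le\frac v2(e^h-1)^2,\tag{9}$$
$$\frac k2\log\Big(1+\frac{qk}\mu\Big)\le I\le\frac{qk^2}\mu.\tag{10}$$
The last inequality in (9) implies
$$s\ge\sqrt v\,\log\big(1+\sqrt{2I/v}\big)\ge c\min(\sqrt v,\sqrt I).\tag{11}$$
These three displays hold for every real $p\in(0,1)$.

The hypergeometric moment formulas give
$$EH=\nu-\frac{rkq}{N-k}\in[\nu-1,\nu],\qquad \mathrm{Var}\,H=q\,EH\,(1+O(1/n))=v+O(1).\tag{12}$$

Define $g(y)=\sum_{i=1}^k\log\frac{y+i}{\nu+i}$. The definition of $W$ gives the exact identity
$$\log(nW)=I+g(H)+\epsilon_1+\epsilon_2,\tag{13}$$
where
$$\epsilon_1=\sum_{i=1}^kf(i)-I\in[0,h],\qquad \epsilon_2=\log\frac{p^k(N)_k}{(m)_k}=\sum_{i=0}^{k-1}\log\Big(1+\frac{qi}{m-i}\Big)\ge0.$$
If $k\le m/2$, then $\epsilon_2\le qk^2/m$.

The function $g$ is increasing and concave, with $g(\nu)=0$. Comparison with an integral gives $h\nu/(\nu+1)\le g'(\nu)\le h$. In particular $g(H)\le h|H-\nu|$. By (12), whenever $k\le m/2$,
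$$\log(nW)\le I+qk^2/m+O_P(h+s).\tag{14}$$

**Lemma 10.** Let $\theta_W$ and $\theta_{z,s}$ be the tail functions of $\rho_W$ and $\rho_{z,s}$. Then $\theta_W\ge\theta_{z,s}-Cv^{-1/2}$ everywhere. If $I\le8L$, then $\sup|\theta_W-\theta_{z,s}|\le Cv^{-1/2}$.

*Proof.* We may assume that $v$ exceeds a large constant. Then $m\ge n\nu/2\ge2k$. By (12) and Berry–Esseen, $V=(H-\nu)/\sqrt v$ satisfies
$$\sup_x|P(V\le x)-\Phi(x)|\le Cv^{-1/2}.$$
By (13), $\log W-\epsilon_2=s(z+\Gamma(V))$, where
$$\Gamma(x)=\frac{g(\nu+x\sqrt v)+\epsilon_1}s$$
is continuous and strictly increasing. For $|y-\nu|\le\nu/2$ we have $g'(y)=h\,[1+O((1+|y-\nu|)/\nu)]$. Since $\nu\ge v$,
$$\Gamma(x)=x+O\big((1+x^2)v^{-1/2}\big)\qquad\text{for }|x|\le v^{1/8}.$$
In this range $|\Gamma(x)-x|\le1$, and $(1+x^2)\sup_{|y-x|\le1}\varphi(y)$ is bounded. Therefore
$$P(\Gamma(V)\le\Gamma(x))=\Phi(x)+O(v^{-1/2})=\Phi(\Gamma(x))+O(v^{-1/2}).$$
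Outside the image of this range, monotonicity puts both distribution functions within $O(v^{-1/2})$ of 0, or both within $O(v^{-1/2})$ of 1. So the tail function of $We^{-\epsilon_2}$ is uniformly within $Cv^{-1/2}$ of $\theta_{z,s}$. As $\epsilon_2\ge0$, the first claim follows.

For the second claim it suffices to show $\epsilon_2\le Ch$. Indeed, shifting a normal law of variance $s^2$ by $Ch$ changes its distribution function by at most $Ch/s=Cv^{-1/2}$. Put $\chi=qk^2/\mu$, so that $\epsilon_2\le2\chi/n$.

If $k\le\nu$, then $\chi/n\le k/\nu\le2h$.

If $k>\nu$, then $h\ge\log2$, so it is enough to show $\chi\le n$. Otherwise $k^2\ge\chi\mu>n$ and $qk/\mu=\chi/k>1$. Then (10) gives $I\ge\frac12\sqrt n\log2>8L$, a contradiction. $\square$

### 4.2 Proof of Theorem 2

By (7), it suffices to estimate $T(\rho_W)$ and $A(\rho_W)$.

**(a)** There are three cases.

If $I>8L$, then (9) gives $(I-2L)/s\ge\frac32\sqrt L$. Hence $\Phi(z)\ge\theta_{z,s}(n)\ge1-1/n$. Lemma 10 and (8) at $u=n$ give $A(\rho_W)\ge1-2/n-Cv^{-1/2}$.

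If $I<L/2$, then $s\le\sqrt L$, so
$$\Phi(z)\le\theta_{z,s}(n^{-1/4})\le\Phi(-\sqrt L/4).$$
Lemma 10 and (8) at $u=n^{-1/4}$ give $T(\rho_W)=O(v^{-1/2}+L^{-1/2})$.

If $L/2\le I\le8L$, then (11) gives $1/s=O(v^{-1/2}+L^{-1/2})$. Lemmas 8–10 give
$$T(\rho_W)\le\Phi(z)+C/s+Cv^{-1/2},$$
$$A(\rho_W)\ge\theta_W(1)-\ell_W(1)\ge\Phi(z)-1/s-Cv^{-1/2}.$$

**(b)** If $p\le\frac12$, then $P(D^*\ne k)\le EH\le2v$. If $p>\frac12$, then
$$P(D^*\ne n-1)\le E(r-H)=\frac{rqN}{N-k}\le4v.$$
In both cases $P(W\ne1/\lambda)\le4v$. By Lemma 8, $T(\rho_W)$ is within $4v$ of $E(1-Q/\lambda)_+$, where $Q\sim\mathrm{Poisson}(\lambda)$. This expectation telescopes:
$$E(1-Q/\lambda)_+=\sum_{j\le\lambda}\big(P(Q=j)-P(Q=j-1)\big)=P(Q=\lfloor\lambda\rfloor).$$

**(c)** In $Z$, replace $\sum_{j<t}w_j\xi_j$ by its mean, and discard the terms with $j>t$. For any $t\ge k$, this gives
$$\Big|T(\rho_W)-E\big(P(D^*\ge t)-w_t\xi_t\big)_+\Big|\le E[W;D^*<t]^{1/2}+E[W^{-1};D^*>t].\tag{15}$$
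The first error is the standard deviation of the replaced sum. The second equals $\sum_{j>t}\lambda_j$, which bounds the probability that a discarded term is nonzero.

Now take the $t$ in the statement. For $k\le j<t$,
$$w_j^2<\frac{w_j}{w_{j+1}}=\frac{j+1-k}{j+1}.$$
For $j>t$,
$$w_j^{-2}\le\frac{w_{j-1}}{w_j}=\frac{j-k}j.$$
So both expectations on the right of (15) are at most
$$E\min\Big\{W,\ W^{-1},\ \sqrt{(H+1)/k}\Big\}.$$
Pass to a subsequence on which $h\to\infty$ or $h$ is bounded. In the first case $E(H+1)/k\le(\nu+1)/k\to0$, because $\nu\ge v\asymp1$. In the second case $k/\nu$, $I$ and $s$ are bounded. Since $m\ge n\nu/2$, we also have $k\le m/2$ and $k^2/m=O(1)$. Then (14) gives $W\to0$ in probability. In both cases the error tends to zero. $\square$

### 4.3 Proof of Theorem 3

We have $|I-L|=|z|s\le C\sqrt{2I}$, so $I\sim L$. Hence $s=O(\sqrt L)$, and $s\to\infty$ by (11).

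Apply Lemma 10, and then Lemma 8 with $u_0=\frac12\inf\Phi(z)$. This replaces $\rho_W$ by $\rho_{z,s}$ in both $T$ and $A$, at a cost $O(v^{-1/2})$. The theorem now follows from Lemma 9(ii) and (7), since $n^{-1/12}=o(s^{-2})$. $\square$

## 5. Proof of Theorem 4

### 5.1 The window

Regard $I$ as a function of $y=\log(p/q)$. Differentiation gives
$$\frac{dI}{dy}=-v(e^h-1-h)<0.\tag{16}$$
Also $I\to\infty$ as $p\to0$, and $I\to0$ as $p\to1$. So $p_c$ exists and is unique.

We claim that (G) implies $v_c\to\infty$. Suppose instead that $v_c$ is bounded along a subsequence, and evaluate all quantities at $p_c$.

If $p_c>\frac12$, then (10) gives $L\le2qn$. Hence $rL/n\le2rq\le4v_c$, contrary to (G).

If $p_c\le\frac12$, then $\nu$ is bounded. By (9), $h\to\infty$, so $\nu h=o(k)$ and $L\ge q(k-\nu h)\ge k/3$. Thus $r\sim n$, and $\mu$ is bounded. Since $f(x)\ge\log(x/\mu)$,
$$L\ge k\log\frac k{e\mu}.$$
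This says $kn^{-1/k}\le e\mu$, again contrary to (G). The claim follows.

By (11), $s_c\to\infty$, so $\omega\le2/s_c\to0$. A change of $o(1)$ in $y$ changes each of $\nu$, $v$, $h$ and $e^h-1-h$ by a factor $1+o(1)$. In the stated window, (16) therefore gives
$$I-L=-(x+o(1))s_c,\qquad s\sim s_c,\qquad v\sim v_c\to\infty.$$
Theorem 2(a) proves part (a).

Every fixed $x$ is realized by integers $m$. Indeed, consecutive values of $m$ change $y$ by $(1+o(1))/(Np_cq_c)$, and $Np_cq_c\,\omega\ge s_c\nu_c/2\to\infty$.

### 5.2 Optimality under (G)

Adding a uniform non-edge maps each of $P_0,P_1$ with $m$ edges to the same model with $m+1$ edges. So $\mathrm{TV}$ is nonincreasing in $m$. Also, (3) and $\beta\le1$ imply $1-\mathrm{TV}_\Delta\le3(1-\mathrm{TV})$ for large $n$.

Fix $x>0$, and let $m_-$ and $m_+$ realize the window positions $-x$ and $x$.

- For $m\ge m_+$, we have $\mathrm{TV}\le\Phi(-x)+o(1)$.
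- For $m\le m_-$, we have $1-\mathrm{TV}_\Delta\le3\Phi(-x)+o(1)$.
- For $m_-\le m\le m_+$, we have $v\sim v_c$, so Theorem 2(a) gives $\mathrm{TV}-\mathrm{TV}_\Delta=o(1)$ uniformly.

Thus $\limsup_n\max_m(\mathrm{TV}-\mathrm{TV}_\Delta)\le3\Phi(-x)$. Let $x\to\infty$.

### 5.3 Suboptimality when (G) fails

Along a subsequence, one of the following two cases holds.

**Case 1: $kn^{-1/k}$ is bounded.** Then $k\le L$ eventually, and $n^{-1/k}\to0$. Take the least $m$ with $M\ge2$. Since $M\le n\mu^k$, we have $\mu\ge n^{-1/2}$, so $m\ge\sqrt n/2\gg k^2$. Passing from $m-1$ to $m$ multiplies $M$ by $m/(m-k)$. Therefore
$$M\to2,\qquad M\sim n\mu^k/k!,\qquad \mu\le k(3/n)^{1/k}=O(1).$$
Pass to a subsequence with $\mu\to\mu_0$, and put $b=e^{-\mu_0}\in(0,1]$. Then $H$ converges in law to $\mathrm{Poisson}(\mu_0)$. So
$$P(D^*=k)\to b,\qquad w_k\to\tfrac12,\qquad \lambda_k\to2b,\qquad \sum_{j>k}\lambda_j\le\frac{EH}{w_{k+1}}\le\frac{M\mu}k\to0.$$
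Theorem 1 gives $\mathrm{TV}\to(1+b)e^{-2b}$. Considering thresholds $t\le k$ and $t>k$ separately, it also gives
$$\limsup\mathrm{TV}_\Delta\le\max\{e^{-2b},\,1-b\}<(1+b)e^{-2b}.$$

**Case 2: $rL/n\to\mu_0<\infty$.** Put $b=e^{-\mu_0}$, and choose $m$ with $q=(L-\log2)/n+O(1/N)$. Then
$$\lambda_{n-1}=\frac{n(m)_{n-1}}{(N)_{n-1}}\to2,\qquad w_{n-1}=\frac{(N)_k}{n(m)_k}\to\frac b2,\qquad w_{n-2}=\frac{r\,w_{n-1}}{n-1}\to0.$$
By (15) with $t=n-1$, we have $\mathrm{TV}\to2be^{-2}$.

For a threshold $t\le n-1$, put $y=\sum_{t\le j\le n-2}\lambda_j$. Then
$$\tilde\alpha(t)\le(w_{n-1}\lambda_{n-1}+w_{n-2}\,y)\,e^{-\lambda_{n-1}-y}\le be^{-2}+o(1),$$
uniformly in $t$. So $\limsup\mathrm{TV}_\Delta\le be^{-2}$.

In both cases the gap stays bounded away from zero. $\square$

## 6. Proof of Corollary 5

Let
$$\psi(x)=\frac2{x^2}\int_0^x\log(1+y)\,dy.$$
This function is decreasing, and $\psi(x)=1-x/3+O(x^2)$. Since $\nu\le\nu+px\le\mu$ on $[0,k]$, for $k\le n/2$ we have
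$$I=\big(1+O(k/n)\big)\,\frac{qk^2}{2\mu}\,\psi\Big(\frac{qk}\mu\Big).\tag{17}$$
Also, by (9), $s^2=2I(1+O(h))$ whenever $h\to0$.

**(a)** The condition $m\le N$ forces $k=O(\sqrt{nL})$. If $m=N$, then $\mathrm{TV}=0$ and $\sigma_n\to\infty$, so assume $m<N$. From (1) and (17),
$$I=\frac{L\,q\,\psi(qk/\mu)}{1+\gamma/\sqrt L}+o(1),\qquad p\sim\frac{k^2}{2nL},\qquad \frac k\mu\sim\frac{2L}k.\tag{18}$$
Pass to a subsequence on which $\sigma_n$ is bounded or tends to infinity.

If $\sigma_n$ is bounded, then $I=L-(\gamma+\sigma_n+o(1))\sqrt L$ and $h\to0$. Hence $s\sim\sqrt{2L}$ and $v=s^2/h^2\to\infty$. Theorem 2(a) gives the result.

If $\sigma_n\to\infty$, then (18) gives $(L-I)/\sqrt L\to\infty$. Moreover $h=O(\log L)$, $s\le\sqrt{2L}$ and $k^2/m\to0$. By (14), $W\to0$ in probability. By (7) and (8), $\mathrm{TV}\to0$.

**(b)** Here $p$, $k/\mu$ and $h$ are all $o(1/L)$. Therefore
$$I=\frac L{1+\gamma/\sqrt L}+o(1),\qquad s^2=2I+o(1),\qquad v^{-1/2}=h/s=o(1/L).$$
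It follows that
$$z=-\frac\gamma{\sqrt2}+\frac{\gamma^2}{2\sqrt{2L}}+o(L^{-1/2}).$$
Substitute this into Theorem 3.

**(c)** Here $qk/\mu\sim2L/k$ and $k/n$ are both $o(L^{-1/2})$. So (17) gives $I=L-(\gamma+o(1))\sqrt L$. Also $k/\nu\sim(k/n)(1+q/p)\to0$, so $h\to0$, $s\sim\sqrt{2L}$ and $v\to\infty$. Theorem 2(a) completes the proof. $\square$
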